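\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Universal bounds for the magnetic Neumann ground state energy in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_1$ be the lowest eigenvalue of the magnetic Laplacian with Neumann conditions on a bounded plane domain. Colbois, L\'ena, Provenzano and Savo proved that $\lambda_1<\beta$ for a constant field $\beta>0$, and that $\lambda_1<\sup|\beta|$ for a variable field on a simply connected domain.\\
We show that $\lambda_1<\frac{12}{13}\beta$ for a constant field, and that $\lambda_1<\frac{23}{24}\sup|\beta|$ for a variable one, with no assumption on the size, regularity or topology of the domain. In the second bound the field is also measured in the holes.\\
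In the opposite direction, we construct perforated disks showing that neither constant can be lowered below $1/\log 4=0.7213\ldots$, which is well above the de Gennes constant.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about how large the ground state energy $\lambda_1(\Omega,\beta)$ of the magnetic Neumann Laplacian can be, when $\Omega$ ranges over all bounded domains of $\R^2$ and the potential is
\begin{equation}\label{standard}
A=\frac\beta2(-x_2dx_1+x_1dx_2),\qquad\beta>0.
\end{equation}
This eigenvalue governs the onset of superconductivity in a sample with cross-section $\Omega$; see \cite{FH} for background. By scaling, the number
$$
\Lambda:=\sup_\Omega\frac{\lambda_1(\Omega,\beta)}{\beta}
$$
does not depend on $\beta$. Let us recall the earlier work that bears on it.

\smallskip
$-$ Colbois, L\'ena, Provenzano and Savo \cite[Theorem 2.1]{CLPS} proved that $\lambda_1(\Omega,\beta)<\beta$ for every $\Omega$. The non-strict inequality also follows from Frank's estimates for eigenvalue sums \cite[\S3.6]{Fr}. The gap obtained in \cite{CLPS} for a domain of large circumradius $R$ is $1/(2R^2)$, so these results give only $\Lambda\le1$.

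$-$ On a smooth domain, $\lambda_1(\Omega,\beta)/\beta$ tends to the de Gennes constant $\Theta_0\approx0.5901$ as $\beta\to+\infty$ \cite{FH}. Hence $\Lambda\ge\Theta_0$.

$-$ Open problem 1 of \cite{CLPS} asks for the bound $\lambda_1<\Theta_0\beta$ on all domains, and that paper treats sub-graphs and self-tiling domains. L\'ena and Sundqvist \cite{LS1,LS2} have since proved it for disks, and Kachmar and Sundqvist \cite{KS} for infinite convex sectors.

$-$ For simply connected domains there are bounds involving the area or the torsion function \cite{FH2,KL,CLPS2}. They are effective when the flux $\beta|\Omega|$ is moderate.

\smallskip
Here we prove that
$$
0.7213\ldots=\frac1{\log4}\le\Lambda\le\frac{12}{13}=0.9230\ldots
$$
(Theorems \ref{TA} and \ref{TC}). We also obtain a universal constant smaller than $1$ for variable fields (Theorem \ref{TB}). The exact value of $\Lambda$ is not determined.

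Both sides of the estimate use ideas of Hashin and Shtrikman \cite{HS} from the theory of composites. For the upper bounds we start from a Gaussian test function, as in \cite{CLPS}, and add a corrector adapted to $\Omega$. This gains energy wherever the Gaussian sees both $\Omega$ and its complement. If $\lambda_1$ were too large, the Gaussian average of the indicator function of $\Omega$ would then satisfy a nonlinear elliptic inequality, which we exclude by the sliding method \cite{BN}. For the lower bound we use the coated disks of \cite{HS}, with a density that decreases gradually from $1$ to $0$, so that there is no sharp edge to bind a state.

Section \ref{sec:results} contains the notation and the statements. The upper bounds are proved in Section \ref{sec:up} for constant fields and in Section \ref{sec:var} for variable fields. The perforated disks are constructed in Section \ref{sec:lo}.

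\section{Notation and statement of results}\label{sec:results}

\subsection{The magnetic Laplacian}
We identify $1$-forms with vector fields. For a smooth real potential $A$, with field $\operatorname{curl}A=\partial_1A_2-\partial_2A_1$, put $\nabla^Au=\nabla u-iuA$ and
\begin{equation}\label{minmax}
\lambda_1(\Omega,A)=\inf_{0\ne u\in H^1(\Omega)}\frac{\int_\Omega|\nabla^Au|^2}{\int_\Omega|u|^2}.
\end{equation}
This is the first eigenvalue when $\Omega$ is Lipschitz. Our upper bounds concern the infimum and need no regularity. For the potential \eqref{standard} we write $\lambda_1(\Omega,\beta)$. This quantity is invariant under translations of $\Omega$, and $\lambda_1(\alpha\Omega,\beta)=\alpha^{-2}\lambda_1(\Omega,\alpha^2\beta)$. Our sign convention is $\Delta=\partial_1^2+\partial_2^2$, opposite to that of \cite{CLPS}.

\subsection{Upper bounds for $\lambda_1$}
The main result is the following.

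\begin{thm}\label{TA}
For every bounded domain $\Omega\subset\R^2$ and every $\beta>0$,
$$
\lambda_1(\Omega,\beta)<\frac{12}{13}\,\beta.
$$
\end{thm}

With a slightly larger constant, the field need not be uniform or of one sign.

\begin{thm}\label{TB}
Let $U\subset\R^2$ be a smooth, bounded, simply connected domain, let $A$ be smooth on $\overline U$, and assume that $\beta^*:=\max_{\overline U}|\operatorname{curl}A|>0$. Then, for every domain $\Omega\subset U$,
$$
\lambda_1(\Omega,A)<\frac{23}{24}\,\beta^*.
$$
\end{thm}

In \cite[Section 4]{CLPS} the bound $\lambda_1<\beta^*$ is proved on simply connected surfaces, and for one distinguished potential on multiply connected ones. In the plane, Theorem \ref{TB} lowers the constant and allows any subdomain of $U$. Some control of the field in the holes is necessary, since an Aharonov--Bohm potential has zero field in $\Omega$ and can have $\lambda_1>0$.

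\subsection{A lower bound for the best constant}

\begin{thm}\label{TC}
Let $\beta>0$ and $\lambda<1/\log4$. There is a smooth domain $\Omega$, obtained from a disk by removing finitely many disjoint closed disks, such that $\lambda_1(\Omega,\beta)>\lambda\beta$.
\end{thm}

\begin{cor}
We have $1/\log4\le\Lambda\le12/13$.
\end{cor}

Thus the bound $\Theta_0\beta$ can be exceeded by more than $22\%$ when the topology is unrestricted. The examples have many holes, and say nothing about the simply connected version of the question raised in \cite{LS2}.

\medskip
\noindent{\bf Open problem.} Find $\Lambda$, and decide whether the best constant in Theorem \ref{TB} is the same.

\subsection{A few properties of complex Hermite polynomials}
Let $z=x_1+ix_2$ and $s=|z|^2$, and let $\partial=\frac12(\partial_1-i\partial_2)$, $\bar\partial=\frac12(\partial_1+i\partial_2)$. Until the end of Section \ref{sec:var}, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\gamma)$, where $d\gamma=\pi^{-1}e^{-s}dx$. The complex Hermite polynomials of It\^o \cite{Ito} are defined by
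\begin{equation}\label{gen}
e^{\alpha\bar z+\alpha'z-\alpha\alpha'}=\sum_{n,j\ge0}\frac{\alpha^n\alpha'^j}{\sqrt{n!\,j!}}H_{nj}(z).
\end{equation}
They form an orthonormal basis of $L^2(\gamma)$ and satisfy $\overline{H_{nj}}=H_{jn}$. Differentiating \eqref{gen} gives
\begin{equation}\label{ladder}
\bar\partial H_{nj}=\sqrt n\,H_{n-1,j},\qquad\partial H_{nj}=\sqrt j\,H_{n,j-1},\qquad(\bar z-\partial)H_{nj}=\sqrt{n+1}\,H_{n+1,j}.
\end{equation}
Consequently, the coefficients $f_{nj}=\langle f,H_{nj}\rangle$ of a bounded function $f$ satisfy
\begin{align}
(\bar zf)_{nj}&=\sqrt n\,f_{n-1,j}+\sqrt{j+1}\,f_{n,j+1},\label{zbar}\\
(sf)_{nj}&=\sqrt{nj}\,f_{n-1,j-1}+(n+j+1)f_{nj}+\sqrt{(n+1)(j+1)}\,f_{n+1,j+1}.\label{sf}
\end{align}

The \emph{Gaussian density} of a bounded domain $\Omega$ is
$$
\theta(w)=\frac1\pi\int_\Omega e^{-|x-w|^2}dx .
$$
It is smooth, takes values in $(0,1)$ and tends to $0$ at infinity. Given $w$, let $\chi$ be the indicator function of $\Omega-w$. Its coefficients are $\chi_{nj}=(n!\,j!)^{-1/2}\,\bar\partial^n\partial^j\theta(w)$, and $\chi_{jn}=\overline{\chi_{nj}}$ because $\chi$ is real. We abbreviate
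$$
\theta=\chi_{00},\qquad\ell=\chi_{11},\qquad b=\chi_{22},\qquad c=\chi_{33}.
$$
If $\nu_1\ge\nu_2$ are the eigenvalues of the Hessian of $\theta$ at $w$, then
\begin{equation}\label{jets}
\ell=\frac{\Delta\theta}4=\frac{\nu_1+\nu_2}4,\qquad|\chi_{01}|^2=\frac{|\nabla\theta|^2}4,\qquad|\chi_{02}|^2=\frac12\Big(\frac{\nu_1-\nu_2}4\Big)^2.
\end{equation}
Finally, $s=1+H_{11}$, $s^2=2+4H_{11}+2H_{22}$ and $\chi^2=\chi$. Hence
\begin{equation}\label{moments}
\|\bar z\chi\|^2=\int s\chi\,d\gamma=\theta+\ell,\qquad\|s\chi\|^2=\int s^2\chi\,d\gamma=2\theta+4\ell+2b.
\end{equation}

\section{Upper bounds for $\lambda_1$}\label{sec:up}

We prove Theorem \ref{TA} by contradiction. By scaling we may take $\beta=2$, and we assume throughout this section that
\begin{equation}\label{hyp}
\lambda_1(\Omega,2)\ge2\cdot\frac{12}{13}.
\end{equation}
Fix $w\in\R^2$ and set
$$
g_{nj}=\Big(n+\frac13\Big)\chi_{nj}+\sqrt{(n+1)(j+1)}\,\chi_{n+1,j+1},\qquad G=27\sum_{n,j\ge0}\frac{|g_{nj}|^2}{2n+1}.
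$$
The first lemma is a magnetic form of the Hashin--Shtrikman variational principle.

\begin{lem}\label{upperG}
We have $G\le27\ell+4\theta$.
\end{lem}

\begin{proof}
Let $F$ be a polynomial in $z,\bar z$, and put $K=\bar z-\partial$. For $u=Fe^{-s/2}$ and $A=(-x_2,x_1)$ one has $|\nabla^Au|^2=2(|\bar\partial F|^2+|KF|^2)e^{-s}$. Testing \eqref{hyp} with $u$ on $\Omega-w$ and using \eqref{ladder}, we find
$$
\frac{12}{13}\|\chi F\|^2\le\|\chi\bar\partial F\|^2+\|\chi KF\|^2\le\sum_{n,j}(2n+1)|F_{nj}|^2-\|(1-\chi)KF\|^2.
$$
Let $P=(1-\chi)\bar z$, so that $\|P\|^2=1-\theta-\ell$. Completing squares gives
$$
\|(1-\chi)KF\|^2\ge2\re\langle P,KF\rangle-\|P\|^2,\qquad
\frac{12}{13}\|\chi F\|^2\ge2\re\Big\langle\frac23\chi,F\Big\rangle-\frac{13}{27}\theta.
$$
By \eqref{ladder} and \eqref{zbar},
$$
\langle P,KF\rangle+\Big\langle\frac23\chi,F\Big\rangle=\sum_{n,j}\phi_{nj}\overline{F_{nj}},\qquad\phi_{nj}=\delta_{n0}\delta_{j0}-g_{nj}.
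$$
Take $F_{nj}=\phi_{nj}/(2n+1)$ for $n,j\le N$, and $F_{nj}=0$ otherwise. As $N\to\infty$ we obtain
$$
\sum_{n,j}\frac{|\phi_{nj}|^2}{2n+1}\le1-\theta-\ell+\frac{13}{27}\theta.
$$
The left side equals $1-2(\theta/3+\ell)+G/27$, and the lemma follows.
\end{proof}

Next we bound $G$ from below. The key facts are that $\chi$ is real and that $\chi^2=\chi$.

\begin{prop}\label{key}
At every point of $\R^2$,
\begin{equation}\label{A}
(23-10\theta)\ell\ge4\theta-5\theta^2-4(1-2\theta)b+27\ell^2+28\ell b+16b^2-15|\chi_{01}|^2-11|\chi_{02}|^2.
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: diagonalization.} We have $\frac{27}{2n+1}\ge\frac{12}{n+1/3}$ for $n\ge1$, while for $n=0$ the two sides are $27$ and $36$. Hence
$$
G\ge12\sum_{n,j\ge0}\frac{|g_{nj}|^2}{n+1/3}-9\sum_{m\ge0}|g_{0m}|^2.
$$
Expanding the squares and using \eqref{zbar},
$$
\frac{|g_{nj}|^2}{n+1/3}=|(\bar z\chi)_{n+1,j}|^2-\frac23|\chi_{nj}|^2+\frac{2(j+1)}{3n+1}|\chi_{n+1,j+1}|^2.
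$$
We sum this identity; all the series converge, since $G<\infty$ by Lemma \ref{upperG}. By \eqref{zbar} and \eqref{moments},
$$
\sum_{n,j\ge0}|(\bar z\chi)_{n+1,j}|^2=\theta+\ell-\sum_{m\ge1}m|\chi_{0m}|^2 .
$$
Symmetrizing by means of $|\chi_{nj}|=|\chi_{jn}|$, we arrive at
\begin{equation}\label{diag}
G\ge12(\theta+\ell)-8\theta^2-\sum_{m\ge1}(12m+16)|\chi_{0m}|^2+\sum_{n,j\ge1}D_{nj}|\chi_{nj}|^2-9\sum_{m\ge0}|g_{0m}|^2,
\end{equation}
where
$$
D_{nj}=\frac{12j}{3n-2}+\frac{12n}{3j-2}-8\ge4\Big(\frac jn+\frac nj\Big)-8\ge0.
$$
Of the terms containing $D_{nj}$ we keep only those with $D_{11}=16$, $D_{22}=4$, $D_{33}=\frac{16}7$, and $D_{1M}=D_{M1}$ for $M\ge2$.

\smallskip
\textbf{Step 2: Bessel's inequality.} By \eqref{moments} and the reality of $s\chi$,
$$
0\ge-(4\theta+8\ell+4b)+2\sum_{n=0}^2(s\chi)_{nn}^2+4\sum_{m\ge1}|(s\chi)_{0m}|^2 .
$$
Add this to \eqref{diag} and evaluate the coefficients with \eqref{sf}. The result is
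\begin{equation}\label{sectors}
G\ge8\theta+4\ell-4b+Q_0+\sum_{m\ge1}Q_m,
\end{equation}
where
\begin{align*}
Q_0={}&-8\theta^2+16\ell^2+4b^2+\tfrac{16}7c^2-(\theta+3\ell)^2\\
&+2(\theta+\ell)^2+2(\theta+3\ell+2b)^2+2(2\ell+5b+3c)^2
\end{align*}
and, with $M=m+1$, $\xi=\chi_{0m}$ and $\zeta=\sqrt M\,\chi_{1M}$,
\begin{align*}
Q_m&=-(12m+16)|\xi|^2+\frac{2D_{1M}}M|\zeta|^2-|\xi+3\zeta|^2+4|M\xi+\zeta|^2\\
&=(4M^2-12M-5)|\xi|^2+2(4M-3)\re(\xi\bar\zeta)+\Big(19-\frac{16}M+\frac{24}{M(3M-2)}\Big)|\zeta|^2.
\end{align*}

\smallskip
\textbf{Step 3: the forms $Q_m$.} By the Cauchy--Schwarz inequality,
$$
\tfrac{16}7c^2+2(2\ell+5b+3c)^2\ge\tfrac{16}{71}(2\ell+5b)^2\ge\tfrac15(2\ell+5b)^2\ge4\ell b+4b^2.
$$
Expanding the remaining squares, we get
$$
Q_0\ge-5\theta^2+10\theta\ell+8\theta b+27\ell^2+28\ell b+16b^2.
$$
The matrices of $Q_1+15|\xi|^2$, $Q_2+11|\xi|^2$ and $Q_3$ are
$$
\begin{pmatrix}2&5\\5&14\end{pmatrix},\qquad
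\begin{pmatrix}6&9\\9&311/21\end{pmatrix},\qquad
\begin{pmatrix}11&13\\13&78/5\end{pmatrix},
$$
and all three are positive definite. For $M\ge5$ the coefficient of $|\zeta|^2$ is at least $15$, and
$$
15(4M^2-12M-5)-(4M-3)^2=44M^2-156M-84>0.
$$
So $Q_m\ge0$ for all $m\ge3$. Inserting these bounds in \eqref{sectors} and comparing with Lemma \ref{upperG} gives \eqref{A}.
\end{proof}

It remains to show that the Gaussian density of a bounded domain cannot satisfy \eqref{A}. We first exclude small densities.

\begin{lem}\label{half}
We have $\max\theta\ge\frac12$.
\end{lem}

\begin{proof}
Let $w$ be a maximum point and suppose that $\theta=\theta(w)<\frac12$. By \eqref{jets} we have $\chi_{01}=0$, $\ell\le0$ and $|\chi_{02}|^2\le\ell^2/2$. Since $21\ell^2+28\ell b+16b^2\ge0$, inequality \eqref{A} gives
\begin{equation}\label{atmax}
(23-10\theta)\ell\ge4\theta-5\theta^2-4(1-2\theta)b.
\end{equation}
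The measure $\gamma*\gamma$ has density $(2\pi)^{-1}e^{-s/2}$, so
$$
\int e^{s/2}\chi\,d\gamma=2\,(\theta*\gamma)(w)\le2\theta.
$$
Moreover $e^{s/2}\ge1+\frac s2+\frac{s^2}8+\frac{s^3}{48}\ge1+\frac5{16}s+\frac14s^2$, because $s(s-3)^2\ge0$. With \eqref{moments} this yields $b\le\frac38\theta-\frac{21}8\ell$. The right side is positive, so $4(1-2\theta)b\le\frac32\theta-\frac{21}2\ell$. Then \eqref{atmax} implies
$$
\big(\tfrac{25}2-10\theta\big)\ell\ge\tfrac52\theta(1-2\theta)>0,
$$
which contradicts $\ell\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
The terms containing $b$ in \eqref{A} add up to at least $-\frac14(2\theta-1+7\ell)^2$. Therefore
\begin{equation}\label{B}
\Big(\frac{39}2-3\theta\Big)\ell+\frac{15}4|\nabla\theta|^2+11|\chi_{02}|^2-14\ell^2\ge5\theta-6\theta^2-\frac14 .
\end{equation}

We construct a barrier from the polynomial $p(t)=\frac9{100}\,t\,(t-\frac1{10})(1-t)$. Its zeros are simple, so there are $L>0$ and a strictly increasing $\Psi:[0,L]\to[\frac1{10},1]$ with $\Psi'^2=8p(\Psi)$, $\Psi(0)=\frac1{10}$ and $\Psi(L)=1$. Extend $\Psi$ to $\R$ by constants. Then $\Psi$ is $C^1$ and piecewise $C^2$. At every point where $\Psi<1$, its one-sided second derivatives are at most $4p'(\Psi)$: there is equality on $(0,L)$, and $p'(\frac1{10})>0$.

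Compare $\theta(x)$ with $\Psi(x_1-\tau)$, $\tau\in\R$. Outside the compact set $\{\theta\ge\frac1{10}\}$ the barrier is always larger. For very negative $\tau$ it is larger everywhere, since $\theta<1$. For large $\tau$ it is not, by Lemma \ref{half}. So for some $\tau$ we have $\theta\le\Psi(x_1-\tau)$ on $\R^2$, with equality at a point $w$.

Put $t=\theta(w)\in[\frac1{10},1)$, $\sigma=p'(t)$ and $\sigma_+=\max\{\sigma,0\}$, and note that $\sigma_+<\frac15$. At $w$ we have
$$
|\nabla\theta|^2=8p(t),\qquad D^2\theta\le\begin{pmatrix}4\sigma&0\\0&0\end{pmatrix}.
$$
Thus $\ell\le\sigma$ and $0\le\frac14(\nu_1-\nu_2)=\frac12\nu_1-\ell\le2\sigma_+-\ell$. By \eqref{jets},
$$
11|\chi_{02}|^2-14\ell^2\le22\sigma_+^2-22\sigma_+\ell .
$$
Since $\frac{39}2-3t-22\sigma_+>0$, the left side of \eqref{B} is at most
$$
\Big(\frac{39}2-3t-22\sigma_+\Big)\sigma+22\sigma_+^2+30p(t)=\Big(\frac{39}2-3t\Big)p'(t)+30p(t).
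$$
On the other hand, with exact decimal coefficients,
\begin{align*}
5t-6t^2-\frac14-\Big(\frac{39}2-3t\Big)p'(t)-30p(t)&=1.89\,t^3-3.111\,t^2+1.382\,t-0.0745\\
&=(t-0.79)^2(1.89\,t-0.1248)+0.005267\,t+0.00338768 .
\end{align*}
This is positive for $t\ge\frac1{10}$, which contradicts \eqref{B}. Hence \eqref{hyp} is false.
\end{proof}

\begin{rem}
At the touching point, the maximum principle controls $\chi_{01}$ and $\chi_{02}$, but not $\chi_{0m}$ for $m\ge3$. Step 2 of Proposition \ref{key} absorbs these coefficients at the price of part of the gain. We do not expect $12/13$ to be optimal.
\end{rem}

\section{Upper bounds of $\lambda_1$ for variable fields}\label{sec:var}

In this section $U$, $A$, $\beta^*$ and $\Omega$ are as in Theorem \ref{TB}. The first lemma reduces the problem to a constant field, for test functions with a single-valued phase. It is a weighted version of the link with torsional rigidity used in \cite{FH2}.

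\begin{lem}\label{compare}
Let $g$ be a smooth positive function and $A'$ a smooth potential on $\R^2$ with $\operatorname{curl}A'=\beta^*$. Then
$$
\lambda_1(\Omega,A)\int_\Omega g^2\le\int_\Omega|\nabla g|^2+g^2|A'|^2 .
$$
\end{lem}

\begin{proof}
Let $\rho=g^2\mathbf 1_\Omega+\eps$ with $\eps>0$, and let the real function $\varphi\in H^1(U)$ minimize $T=\int_U\rho|A-\nabla\varphi|^2$. The field $\rho(A-\nabla\varphi)$ is orthogonal to all gradients. As $U$ is simply connected, it equals $\nabla^\perp h=(\partial_2h,-\partial_1h)$ for some $h\in H^1_0(U)$. Then $T=\int_U|\nabla h|^2/\rho$, and
$$
T=\int_U\nabla^\perp h\cdot A=\int_Uh\operatorname{curl}A\le\beta^*\int_U|h|=\int_U\nabla^\perp|h|\cdot A'\le T^{1/2}\Big(\int_U\rho|A'|^2\Big)^{1/2}.
$$
So $T\le\int_U\rho|A'|^2$. Now use $ge^{i\varphi}$ in \eqref{minmax} and let $\eps\to0$.
\end{proof}

By scaling, assume from now on that $\beta^*=2$. Let $\eta=\theta*\gamma$, that is,
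$$
\eta(w)=\frac1{2\pi}\int_\Omega e^{-|x-w|^2/2}dx .
$$

\begin{prop}\label{eta}
On $\R^2$ we have $\lambda_1(\Omega,A)\,\eta\le2\eta+\frac12\Delta\eta-\frac14\eta(1-\eta)$.
\end{prop}

\begin{proof}
\textbf{Step 1: correcting the phase.} Take coordinates centred at $w$. Apply Lemma \ref{compare} with $g^2=\pi^{-1}e^{-s}$ and $A'=(-x_2,x_1)-\nabla\psi$, where $\psi$ is a real polynomial. Writing $\mathcal R=x_1\partial_2-x_2\partial_1$, we get from \eqref{moments}
$$
\lambda_1(\Omega,A)\,\theta\le2(\theta+\ell)-2\langle\chi,\mathcal R\psi\rangle+\|\nabla\psi\|^2 .
$$
Here $\mathcal RH_{nj}=i(j-n)H_{nj}$ and $\|\nabla\psi\|^2=2\sum(n+j)|\psi_{nj}|^2$. Choose $\psi_{nj}=\frac{i(n-j)}{2(n+j)}\chi_{nj}$ for $1\le n+j\le k$, and $\psi_{nj}=0$ otherwise. This defines a real polynomial. As $k\to\infty$,
\begin{equation}\label{gauge}
\lambda_1(\Omega,A)\,\theta\le2\theta+\frac12\Delta\theta-\frac12\sum_{n+j\ge1}\frac{(n-j)^2}{n+j}|\chi_{nj}|^2 .
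\end{equation}

\smallskip
\textbf{Step 2: averaging over the centre.} Fix $w_0$, and let $\omega(z)=\mathbf 1_\Omega(w_0+\sqrt2\,z)$. Then $\omega_{00}=\|\omega\|^2=\eta(w_0)$, so
\begin{equation}\label{variance}
\sum_{N+J\ge1}|\omega_{NJ}|^2=\eta(w_0)\big(1-\eta(w_0)\big).
\end{equation}
The generating function \eqref{gen} gives the addition formula
$$
H_{NJ}\Big(\frac{z+y}{\sqrt2}\Big)=2^{-(N+J)/2}\sum_{n\le N,\ j\le J}\binom Nn^{1/2}\binom Jj^{1/2}H_{nj}(z)H_{N-n,J-j}(y).
$$
By Parseval's identity, the average of the sum in \eqref{gauge} over $w=w_0+y$ with respect to $d\gamma(y)$ equals $\sum_{N+J\ge1}K_{NJ}|\omega_{NJ}|^2$, where
$$
K_{NJ}=2^{-N-J}\sum_{n+j\ge1}\binom Nn\binom Jj\frac{(n-j)^2}{n+j}.
$$

We claim that $K_{NJ}\ge\frac12$. Let $d=N+J$. For $d=1$ there is equality. For $d\ge2$, let $\eps_1,\dots,\eps_d$ consist of $N$ signs $+1$ and $J$ signs $-1$, and let $S$ be a uniformly random subset of $\{1,\dots,d\}$. With the convention $0/0=0$,
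$$
K_{NJ}=\mathbb E\Big[\frac1{|S|}\Big(\sum_{k\in S}\eps_k\Big)^2\Big]
=d\,\mathbb E\Big[\frac{\mathbf 1_{\{1\in S\}}}{|S|}\Big]+\big((N-J)^2-d\big)\,\mathbb E\Big[\frac{\mathbf 1_{\{1,2\in S\}}}{|S|}\Big].
$$
Dropping $(N-J)^2$, and using the symmetry among the $d-1$ indices other than $2$,
$$
K_{NJ}\ge d\,\mathbb E\Big[\frac{\mathbf 1_{\{1\in S,\ 2\notin S\}}}{|S|}\Big]=\frac d2\cdot\frac{1-2^{1-d}}{d-1}\ge\frac12,
$$
because $2^{d-1}\ge d$. Averaging \eqref{gauge} and using \eqref{variance} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}]
Suppose that $\lambda_1(\Omega,A)\ge2\cdot\frac{23}{24}$. Proposition \ref{eta} gives
$$
\Delta\eta\ge\tfrac16\eta(2-3\eta)\quad\text{on }\R^2.
$$
Let $\Psi(y)=\cosh^{-2}(y/\sqrt{12})$ for $y\le0$, and $\Psi(y)=1$ for $y\ge0$. Then $\Psi''=\frac16\Psi(2-3\Psi)$ on $(-\infty,0)$, and $\Psi(y)\ge e^{-|y|}$.

The function $\eta$ has Gaussian decay and $\max\eta<1$. Hence $\max_x\eta(x)/\Psi(x_1-\tau)$ is attained and is continuous in $\tau$. It is less than $1$ for very negative $\tau$, and tends to $+\infty$ as $\tau\to+\infty$. Choose $\tau$ for which it equals $1$.

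Then $v=\Psi(x_1-\tau)-\eta$ is nonnegative and vanishes at some point. That point lies in the half-plane $\{x_1<\tau\}$, since $\eta<1$. In this half-plane $\Delta v\le Cv$ for a constant $C>0$, so $v\equiv0$ there by the strong maximum principle. This is impossible, because $\eta\to0$ as $x_2\to\infty$.
\end{proof}

\section{Lower bounds: perforated disks}\label{sec:lo}

We prove Theorem \ref{TC}. By scaling we take $\beta=1$, with $A$ given by \eqref{standard}. Norms now refer to Lebesgue measure.

A perforated medium of density $\vartheta$ can have effective conductivity $a=\vartheta/(2-\vartheta)$ \cite{HS}; equivalently, $\vartheta=2a/(1+a)$. We first find a good profile for such a medium, and then realize it by a domain.

\begin{lem}\label{profile}
Let $0<\lambda<1/\log4$. There are a disk $D$ and a Lipschitz function $\mu:\overline D\to[0,1]$, positive in $D$, such that
\begin{equation}\label{weighted}
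\int_D\mu^2|\nabla^Au|^2\ge\lambda\int_D\frac{2\mu^2}{1+\mu^2}|u|^2\qquad\text{for all }u\in H^1(D).
\end{equation}
\end{lem}

\begin{proof}
Let $V(\mu)=\lambda\log(1+\mu^2)-\frac12\mu^2$. Then $V(1)<0$ by the choice of $\lambda$, and $V'(1)=\lambda-1<0$. As $V$ is concave in $\mu^2$, we have $V(\mu)\ge\mu^2V(1)$ on $[0,1]$. So the solution of $\mu''=V'(\mu)$ with $\mu(0)=1$, $\mu'(0)=0$ has $\mu''(0)<0$ and satisfies
$$
\mu'^2=2\big(V(\mu)-V(1)\big)\ge2|V(1)|(1-\mu^2)
$$
while $0\le\mu\le1$. It therefore decreases and crosses $0$ in finite time, with nonzero slope.

For large $R$, the solution of
$$
\mu''+\frac{\mu'}{R+t}=V'(\mu),\qquad\mu(0)=1,\quad\mu'(0)=0,
$$
is $C^2$-close to the previous one on a fixed interval. Hence it also decreases until it reaches $0$, at some $t=T$. Let $D=B(0,R+T)$. Regard this solution as a function of $t=|x|-R$, and extend it by $1$ to $B(0,R)$. We obtain $\mu\in C^{1,1}(\overline D)$ with $\mu=0$ on $\partial D$ and $\Delta\mu\ge V'(\mu)$ almost everywhere.

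For $u\in H^1(D)$ we have $\mu u\in H^1_0(D)$ and $|\nabla^A(\mu u)|^2=\mu^2|\nabla^Au|^2+\nabla\mu\cdot\nabla(\mu|u|^2)$. The Dirichlet energy is bounded below by the first Landau level, so
\begin{equation}\label{ground}
\int_D\mu^2|\nabla^Au|^2=\int_D|\nabla^A(\mu u)|^2+\int_D\mu\Delta\mu\,|u|^2\ge\int_D(\mu^2+\mu\Delta\mu)|u|^2 .
\end{equation}
Finally, $\mu^2+\mu V'(\mu)=2\lambda\mu^2/(1+\mu^2)$.
\end{proof}

\begin{prop}\label{perforate}
Let $D$ be a disk, let $a:\overline D\to[\delta,1]$ be Lipschitz with $\delta>0$, and put $\vartheta=2a/(1+a)$. Assume that
\begin{equation}\label{limitineq}
\int_Da|\nabla^Au|^2\ge\lambda'\int_D\vartheta|u|^2\qquad\text{for all }u\in H^1(D).
\end{equation}
Then there are domains $\Omega_\eps$, each obtained from $D$ by removing finitely many disjoint closed disks, such that $\liminf_{\eps\to0}\lambda_1(\Omega_\eps,1)\ge\lambda'$.
\end{prop}

\begin{proof}
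Let $0<\eps<1$. By Vitali's covering theorem there are finitely many disks $B_k=B(p_k,r_k)$, with $r_k\le\eps$ and disjoint closures contained in $D$, such that $E=D\setminus\bigcup B_k$ has area at most $\eps^2$. Put $a_k=a(p_k)$ and $\vartheta_k=\vartheta(p_k)\ge a_k$. From each $B_k$ with $\vartheta_k<1$, remove the closed concentric disk of radius $r_k\sqrt{1-\vartheta_k}$. This defines $\Omega_\eps$. The set $C_k=B_k\cap\Omega_\eps$ has area $\vartheta_k|B_k|$. The constants below do not depend on $\eps$ or $k$.

Let $u$ be a first eigenfunction on $\Omega_\eps$ with unit norm. Its energy is less than $1$ by Theorem \ref{TA}. On $C_k$ set $v_k=e^{-iA(p_k)\cdot x}u$, and let $\tilde v_k$ be the harmonic function on $B_k$ that agrees with $v_k$ on $\partial B_k$. Define $\tilde u\in H^1(D)$ by $\tilde u=e^{iA(p_k)\cdot x}\tilde v_k$ on $B_k$ and $\tilde u=u$ on $E$. Since $|A-A(p_k)|\le\eps$ on $B_k$,
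\begin{equation}\label{local}
\big||\nabla v_k|-|\nabla^Au|\big|\le\eps|u|,\qquad\big||\nabla\tilde v_k|-|\nabla^A\tilde u|\big|\le\eps|\tilde u|.
\end{equation}
In particular, $\sum_k\|\nabla v_k\|^2_{C_k}\le4$.

Consider the Fourier mode of order $\pm n$, $n\ge1$, on $\partial B_k$. The least Dirichlet energy of an extension to $C_k$ is $(1-q^n)/(1+q^n)$ times the energy of the harmonic extension to $B_k$, where $q=1-\vartheta_k$. This factor is at least $(1-q)/(1+q)=a_k$. Hence
\begin{equation}\label{energy}
a_k\|\nabla\tilde v_k\|^2_{B_k}\le\|\nabla v_k\|^2_{C_k}.
\end{equation}

Next, let $c_k$ be the mean of $\tilde v_k$ on $B_k$. Poincar\'e's inequality gives $\|\tilde v_k-c_k\|_{B_k}\le r_k\|\nabla\tilde v_k\|_{B_k}$. Radial integration from $\partial B_k$ gives $\|v_k-\tilde v_k\|_{C_k}\le r_k\|\nabla(v_k-\tilde v_k)\|_{C_k}$. By \eqref{energy}, both $\|v_k\|_{C_k}$ and $\sqrt{\vartheta_k}\,\|\tilde v_k\|_{B_k}$ are therefore within $C\eps\|\nabla v_k\|_{C_k}$ of $|c_k||C_k|^{1/2}$. Thus
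\begin{equation}\label{mass}
\big|\,\|v_k\|_{C_k}-\sqrt{\vartheta_k}\,\|\tilde v_k\|_{B_k}\big|\le C\eps\|\nabla v_k\|_{C_k}.
\end{equation}

By \eqref{local}--\eqref{mass}, $\tilde u$ is bounded in $H^1(D)$, and so in $L^4(D)$. It follows that $\int_E|u|^2=O(\eps)$. We now sum over $k$, using that $a$ and $\vartheta$ are Lipschitz and that $a\le1$ on $E$:
$$
\int_Da|\nabla^A\tilde u|^2\le\lambda_1(\Omega_\eps,1)+O(\eps),\qquad\int_D\vartheta|\tilde u|^2=1+O(\eps).
$$
Applying \eqref{limitineq} to $\tilde u$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
Let $\lambda$, $D$ and $\mu$ be as in Lemma \ref{profile}. For $0<\delta<1$ put $a=\max\{\mu^2,\delta\}$ and $E_\delta=\{\mu^2<\delta\}$. Then $|E_\delta|\to0$ as $\delta\to0$, and
$$
\vartheta=\frac{2a}{1+a}\le\frac{2\mu^2}{1+\mu^2}+2\delta\,\mathbf 1_{E_\delta}.
$$
Since $\lambda_1(D,1)>0$, Sobolev's inequality gives $\|u\|^2_{L^4(D)}\le C\int_D|\nabla^Au|^2$, with $C$ depending only on $D$. Hence
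$$
\delta\int_{E_\delta}|u|^2\le C|E_\delta|^{1/2}\int_Da|\nabla^Au|^2 .
$$
Together with \eqref{weighted}, this proves \eqref{limitineq} with $\lambda'=\lambda/(1+2C|E_\delta|^{1/2})$. Taking $\lambda$ close to $1/\log4$ and then $\delta$ small, we can make $\lambda'$ as close to $1/\log4$ as we wish. The theorem follows from Proposition \ref{perforate}.
\end{proof}

\begin{rem}
Take for $\mu$ in \eqref{ground} the first Dirichlet eigenfunction of a large disk. The Rayleigh quotient with weight $\mu^2$ in both numerator and denominator then has infimum at least $1-o(1)$ as the radius grows. So no argument that applies to arbitrary weights can give a constant below $1$. The proofs of Theorems \ref{TA} and \ref{TB} distinguish domains from weights through the identity $\chi^2=\chi$, in \eqref{moments} and \eqref{variance}.
\end{rem}

\end{document}
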